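\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathsf{e}}
\newcommand{\cb}{c_{\mathrm{bar}}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The barycentric Bianchi--Egnell constant]{The sharp barycentric Bianchi--Egnell constant for large Sobolev exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stability of the Sobolev inequality in $\dot H^s(\R^d)$ when a function is compared with the optimizer located at its conformal barycenter. For $d\ge2$ and $d-2s\le4$ we prove that the best constant is $1-2^{-2s/d}$ and is not attained, provided that the exponent $\frac{2d}{d-2s}$ exceeds an absolute constant. For $d-2s>4$ the best constant is strictly smaller. Thus an explicit sharp stability constant, which was recently found for $d=1$, exists for an interval of orders in every dimension. In high dimensions the result determines exactly the orders for which $1-2^{-2s/d}$ is the best constant. We also obtain this constant for the first order inequality in dimension three under antipodal symmetry.
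\end{abstract}

\maketitle

\section{Introduction and main result}

Let $d\ge1$, $0<s<\frac d2$ and $p=\frac{2d}{d-2s}$. The sharp Sobolev inequality says that
\[
\mathcal D(F)=\|(-\Delta)^{s/2}F\|_{L^2(\R^d)}^2-S_{d,s}\|F\|_{L^p(\R^d)}^2
\]
is nonnegative on $\dot H^s(\R^d)$. By Lieb's theorem \cite{Li}, it vanishes exactly on the set $\mathcal B$ of multiples of the bubbles $B_{y,\lambda}(x)=(\lambda^2+|x-y|^2)^{-(d-2s)/2}$. Bianchi and Egnell \cite{BiEg} for $s=1$, and Chen, Frank and Weth \cite{ChFrWe} in general, proved that
\[
c_{BE}(d,s)=\inf_{F\notin\mathcal B}\frac{\mathcal D(F)}{\dist_{\dot H^s}(F,\mathcal B)^2}>0 .
\]
Explicit lower bounds were obtained in \cite{DoEsFiFrLo,ChLuTa}.

In dimension one the sharp constant is now known. K\"onig \cite{Ko1} conjectured that $c_{BE}(1,s)$ equals the local constant $\frac{4s}{3+2s}$ and is not attained. Peteranderl, Wei and Wu \cite{PeWeWu} proved this for $s$ close to $\frac12$, and Fang \cite{Fa} proved it for all $s$. For $d\ge2$, in contrast, $c_{BE}(d,s)$ lies strictly below both the local and the two-bubble constant, and it is attained \cite{Ko2,Ko3}. No formula for it is known.

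We show that an explicit sharp constant reappears for $d\ge2$ when the bubble is selected by the center of mass. Let $\mathcal S:\R^d\to\sph^d$ be the inverse stereographic projection. For $F\neq0$ there is exactly one pair $(y,\lambda)$ with
\[
\int_{\R^d}\mathcal S\Big(\frac{x-y}{\lambda}\Big)|F(x)|^p\,dx=0,
\]
the conformal barycenter of $|F|^p$; see \cite{DoEa}. We write $B_F=B_{y,\lambda}$ and
\[
\cb(d,s)=\inf_{F\notin\mathcal B}\frac{\mathcal D(F)}{\dist_{\dot H^s}(F,\R B_F)^2}\le c_{BE}(d,s).
\]

\begin{theorem}\label{thm main}
There is an absolute constant $p_0$ such that the following holds for all $d\ge2$ and $s\in(0,\frac d2)$.
\begin{itemize}
\item[(i)] If $d-2s\le4$ and $p\ge p_0$, then
\[
\cb(d,s)=1-2^{-2s/d},
\]
and the infimum is not attained.
\item[(ii)] If $d-2s>4$, then $\cb(d,s)<1-2^{-2s/d}$.
\end{itemize}
\end{theorem}

In every dimension $d\ge2$, part (i) covers an interval of orders with right endpoint $\frac d2$. For $d\ge2p_0$ the theorem says that $\cb(d,s)=1-2^{-2s/d}$ \emph{if and only if} $d-2s\le4$. In particular, for a large integer order $s$ the formula holds exactly in the dimensions $2s+1,\dots,2s+4$. In the range of (i) we also get $c_{BE}(d,s)\ge1-2^{-2s/d}$, and no conformally equivariant choice of the bubble gives a better constant than the barycenter; see Subsection \ref{sec equal}.

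The number $1-2^{-2s/d}$ appears in \cite[Section 4]{Ko1} as the limit of a modified quotient along a family of two bubbles. As noted there, it exceeds the local constant when $d=1$. The formula in (i) is therefore false in dimension one.

Our proof does not give a numerical value for $p_0$, and it does not cover $s=1$. We expect that this is a limitation of the method.

\begin{conjecture}\label{conj}
Theorem \ref{thm main}(i) holds without the assumption $p\ge p_0$.
\end{conjecture}

Proposition \ref{prop even} confirms the conjectured constant for $d=3$, $s=1$ under a symmetry assumption.

Theorem \ref{thm main} is related to Aubin's improvement of the Sobolev inequality under a center of mass condition \cite{Au}. Its formal limit $s\to\frac d2$ is the Chang--Yang conjecture, proved by Gui and Moradifam \cite{GuMo} for $d=2$ and by Gui, Li, Wei and Ye \cite{GuLiWeYe} for $d\ge3$. The closest result for finite $p$ is the sharp Aubin inequality of Wei, Yan and Ye \cite{WeYaYe2} for $s=1$. It bounds the deficit from below by $1-2^{-2/d}$ times the Dirichlet integral on the sphere, which is strictly smaller than the squared distance used here. A dimensional threshold comparable to the one in (ii) was found by Frank, Jin, Wang and Xiong \cite{FrJiWaXi} for $L^q$ norms of the gradient. For reverse Sobolev inequalities, where $s>\frac d2$, an explicit sharp stability constant is given in \cite{Ko4}. To our knowledge, no sharp stability constant in the full energy norm was previously known for $d\ge2$ and $s<\frac d2$.

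\section{The barycentric inequality on $\sph^d$}\label{sec sphere}

We equip $\sph^d\subset\R^n$, $n=d+1$, with the uniform probability measure, and write $\langle\cdot,\cdot\rangle$ for the $L^2$ product and $\bar u=\int u$. Put
\[
\beta=\frac d2-s=\frac dp,\qquad r=\frac p{p-1},\qquad \theta=2^{-2s/d}=2^{1-2/r}.
\]
In a kernel, $t$ stands for $x\cdot y$. By the Funk--Hecke formula, for $\alpha<\frac d2$ the kernel $(\frac{1-t}2)^{-\alpha}$ acts on spherical harmonics of degree $\ell$ as multiplication by
\begin{equation}\label{FH}
c_\alpha\frac{(\alpha)_\ell}{(d-\alpha)_\ell},\qquad c_\alpha=\frac{\Gamma(d)\Gamma(\frac d2-\alpha)}{\Gamma(\frac d2)\Gamma(d-\alpha)},
\end{equation}
where $(\alpha)_\ell=\alpha(\alpha+1)\cdots(\alpha+\ell-1)$. Let $G=c_\beta^{-1}(\frac{1-t}2)^{-\beta}$. Its eigenvalues $g_\ell$ decrease in $\ell$, with $g_0=1$ and $g_1=r-1$. The inverse $A=G^{-1}$ is the normalized conformal Laplacian of order $2s$. The sharp Sobolev and Hardy--Littlewood--Sobolev inequalities \cite{Li} are
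\begin{equation}\label{HLS}
\|u\|_p^2\le\langle u,Au\rangle,\qquad \langle f,Gf\rangle\le\|f\|_r^2 .
\end{equation}

Call a density $\rho$ \emph{balanced} if $\int x\rho=0$. After a translation, a dilation and stereographic projection, $B_F$ becomes constant and $F$ becomes a function $u$ with $|u|^p$ balanced. Hence $\cb(d,s)$ is the infimum of
\[
\widetilde{\mathcal E}(u)=\frac{\langle u,Au\rangle-\|u\|_p^2}{\langle u,Au\rangle-\bar u^2}
\]
over nonconstant $u$ with $|u|^p$ balanced. This is the modified quotient of \cite{Ko1}. The bound $\widetilde{\mathcal E}(u)\ge1-\theta$ is equivalent to
\begin{equation}\label{primal}
\|u\|_p^2\le\theta\langle u,Au\rangle+(1-\theta)\bar u^2 .
\end{equation}

\emph{Notation and conventions.} We identify kernels with operators and abbreviate $\iint f(x)f(y)K(x,y)$ to $\iint ffK$. We set
\[
k=G-(1-\theta),\qquad J(f)=\langle f,kf\rangle=\theta\bar f^2+E(f),\qquad E(f)=\sum_{\ell\ge1}g_\ell\|\Pi_\ell f\|_2^2,
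\]
where $\Pi_\ell$ projects onto the harmonics of degree $\ell$. A real function $f$ is \emph{admissible} if $\rho=|f|^r$ is a balanced probability density. We then choose coordinates in which $\Sigma=\int xx^T\rho$ is diagonal with entries $m_1\ge\dots\ge m_n$, write $x=(x_1,x')$, and put
\[
\eps=1-m_1>0,\qquad h=\int|f|\le1,\qquad b=\int xf,\qquad \sigma_i=\int x_i^2f .
\]
By Young's inequality, $\frac\rho r+\frac1p-f$ is nonnegative, and its integral is $1-\bar f$. Therefore
\begin{equation}\label{young}
|b|\le1-\bar f,\qquad \|\rho-f\|_1\le1-\bar f+\tfrac2p .
\end{equation}

\section{Proof of the lower bound in Theorem \ref{thm main}}

We prove a dual statement, which is a sharp improvement of the Hardy--Littlewood--Sobolev inequality.

\begin{theorem}\label{thm dual}
There is $p_0$ such that, if $d\ge2$, $0<\beta\le2$ and $p\ge p_0$, then
\[
\langle f,Gf\rangle\le\theta\|f\|_r^2+(1-\theta)\bar f^2
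\]
whenever $|f|^r$ is balanced. Equality holds only for constants.
\end{theorem}

This implies \eqref{primal}, with strict inequality for nonconstant $u$. Indeed, the operator $\theta A+(1-\theta)\Pi_0$ has inverse $\theta^{-1}k$. If $\|u\|_p=1$ and $|u|^p$ is balanced, then $f=|u|^{p-2}u$ is admissible, and by Cauchy--Schwarz
\[
1=\langle f,u\rangle^2\le\theta^{-1}J(f)\big(\theta\langle u,Au\rangle+(1-\theta)\bar u^2\big).
\]
The remaining assertions of Theorem \ref{thm main} follow from the test functions in Section \ref{sec test}.

To prove Theorem \ref{thm dual} we consider almost optimal counterexamples with $p\to\infty$. We show that they either resemble a constant or concentrate at two antipodal points, and we exclude both possibilities. The center of mass condition is preserved by correcting each variation with a conformal map. This idea is used in \cite{GuLiWeYe,WeYaYe2}, and \eqref{second} below is a dual counterpart of the second variation formula in \cite{WeYaYe2}. The argument near constants builds on Frank and Lieb \cite{FrLi}.

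\subsection{Optimality conditions}
Let $\Theta_*\ge\theta$ be the supremum of $J$ over admissible functions. For admissible $f$ put $\Theta=J(f)\le1$ and
\begin{gather}
a=r\beta(1-\theta)\bar f\,(I-\Sigma)^{-1}b,\label{a}\\
\mu_i=\int(a\cdot x)x_i^2\rho,\qquad \tau_i=\frac{rm_i}{1-m_i},\qquad T_i=\langle x_if,k\,x_if\rangle .\notag
\end{gather}
The vector $a$ is the Lagrange multiplier of the constraint. Note that $|\mu_i|\le|a|m_i$ and $\sum_i\mu_i=0$.

\begin{lemma}\label{lem opt}
Suppose that the conclusion of Theorem \ref{thm dual} fails for some pair $(d,\beta)$. Then there is an admissible $f$, nonnegative if the kernel $k$ is positive, with $0\le\bar f<1$ and the following properties. With $\err=\beta\eps(1-\bar f)/(np)$ we have $\Theta\ge\max\{\theta,\Theta_*-\err\}$,
\begin{gather}
\Big|\langle\phi f,kf\rangle-\int\phi\,(\Theta+a\cdot x)\rho\Big|\le\err\qquad\text{whenever }\|\phi\|_\infty\le1,\label{first}\\
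\Big|\iint ffG\Big(\frac{1-x_1^2}d-\frac{(x_1-y_1)^2}{|x-y|^2}\Big)-\frac{1-\theta}d\bar f(\bar f-n\sigma_1)+\frac{\mu_1}{r\beta}\Big|\le\err,\label{poho}
\end{gather}
and, for every $i$,
\begin{multline}\label{second}
T_i\le(r-1)(\Theta m_i+\mu_i)+\frac{2\tau_i\mu_i}{1-m_i}\\
+(1-\theta)\beta\Big[2\tau_i(\bar f\sigma_i+b_i^2)-\tau_i^2\big(\bar f^2-(1+\beta)\bar f\sigma_i-\beta b_i^2\big)\Big]+\err .
\end{multline}
\end{lemma}

\begin{proof}
If $\Theta_*>\theta$, take a maximizing sequence. Otherwise there is a nonconstant maximizer, which we regard as a constant sequence. We may assume $\bar f\ge0$. If $k>0$ we may assume $f\ge0$, since $J(|f|)>J(f)$ when $f$ changes sign.

Both $1-\bar f$ and $\eps$ stay away from zero. This needs proof only when $\Theta_*>\theta$. For $1-\bar f$ it follows from $J(f)\le1-(1-\theta)\bar f^2$. If $\eps\to0$, then $\rho$ concentrates with masses $\frac12$ at $\pm e_1$, and $h\to0$. Applying \eqref{HLS} on two disjoint caps then gives $J(f)\le2\cdot2^{-2/r}+o(1)=\theta+o(1)$, which is impossible. It therefore suffices to prove \eqref{first}--\eqref{second} with errors tending to zero along the sequence.

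For a diffeomorphism $\varphi$ define $\varphi_*f$ by $(\varphi_*f)\circ\varphi=f\,(\operatorname{Jac}\varphi)^{-1/r}$. For small $\zeta\in\R$, let $f_\zeta$ be either $(1+\zeta\phi)f$ or the image of $f$ under the time-$\zeta$ flow of $x_1\nabla x_1$. For $z\in\R^n$, let $\varphi_z$ be the time-one flow of the conformal field $\nabla(z\cdot x)$. Put $F=(\varphi_z)_*f_\zeta$ and
\[
L(z,\zeta)=J(F)-\Theta\|F\|_r^2-\frac2r\int(a\cdot x)|F|^r .
\]
The quantities $\langle F,GF\rangle$ and $\|F\|_r$ do not depend on $z$. A change of variables and \eqref{HLS} show that $L$ and $\int x|F|^r$ are smooth near $(0,0)$, with derivatives bounded uniformly along the sequence and in $\phi$. At $(0,0)$ we have $\partial_z\int x|F|^r=I-\Sigma$ and $\partial_z\bar F=-\beta b$. So $\partial_zL=0$ there by \eqref{a}.

The implicit function theorem gives $z(\zeta)$, on a fixed interval and with uniform bounds, for which $|F|^r$ is balanced. The function $\zeta\mapsto L(z(\zeta),\zeta)$ vanishes at $0$, is bounded in $C^3$, and is at most $C(\Theta_*-\Theta)=o(1)$. Hence its first derivative at $0$ is $o(1)$, and its second derivative is at most $o(1)$.

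The first derivative is $\partial_\zeta L(0,0)$. For $f_\zeta=(1+\zeta\phi)f$ this gives \eqref{first}. For the flow of $V=x_1\nabla x_1$ it gives \eqref{poho}, because $\operatorname{div}V=1-nx_1^2$, $\int\rho\,V\cdot\nabla(a\cdot x)=-\mu_1$ and
\[
\frac{(x-y)\cdot(V(x)-V(y))}{|x-y|^2}=\frac{(x_1-y_1)^2}{|x-y|^2}-\frac{x_1^2+y_1^2}2 .
\]

Finally take $\phi=x_i$. Then $z'(0)=-\tau_ie_i$. Since $\partial_zL=0$, we may compute the second derivative along $z=-\tau_i\zeta e_i$. On this line
\[
\bar F=\int(1+\zeta x_i)\big(\cosh\tau_i\zeta-x_i\sinh\tau_i\zeta\big)^{-\beta}f .
\]
The coefficients of $\zeta^2$ in $\bar F^2$, in $\|F\|_r^2$ and in $\frac2r\int(a\cdot x)|F|^r$ are, respectively,
\begin{gather*}
(1+\beta\tau_i)^2b_i^2+2\beta\tau_i\bar f\sigma_i+\beta\tau_i^2\bar f\big((1+\beta)\sigma_i-\bar f\big),\\
(r-1)m_i,\qquad\text{and}\qquad\big(r-1+2\tau_i+\tfrac2r\tau_i^2\big)\mu_i .
\end{gather*}
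For the last one we used $\nabla x_i\cdot\nabla(a\cdot x)=a_i-x_i\,a\cdot x$ and $\int x\rho=0$. Since $1+\tau_i/r=(1-m_i)^{-1}$, this yields \eqref{second}.
\end{proof}

Suppose from now on that Theorem \ref{thm dual} is false. Then there is a sequence of pairs $(d,\beta)$ with $d\ge2$, $\beta\le2$ and $p\to\infty$, and of functions $f$ as in Lemma \ref{lem opt}. We suppress the index and pass to subsequences freely. All limits refer to this sequence, and positive constants $c,C$ do not depend on the index. We have $r\to1$ and $\theta\to\frac12$, and we may assume $\beta\to\beta_*\in[0,2]$.

\subsection{Two consequences of the second variation}

\begin{lemma}\label{lem const}
It is impossible that $\bar f\to1$ and $\max_i|m_i-\frac1n|\to0$.
\end{lemma}

\begin{proof}
Assume both, and write $E=E(f)$. From $\Theta\ge\theta$ we get $0<1-\bar f\le2E$. By \eqref{young} and \eqref{a}, $|a|\le C|b|\le CE$ and $|b|^2+n\err=o(E)$. Since $\sum\mu_i=0$ and the numbers $\tau_i/(1-m_i)$ differ from each other by $o(1)$, also $\sum_i\tau_i\mu_i/(1-m_i)=o(E)$.

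The numbers $q_i=\sigma_i/\bar f$ have sum one, and $q_i=\frac1n+o(1)$ uniformly in $i$ by \eqref{young}. Maximizing in $\tau_i$, expanding to second order at $\frac1n$ and using $\beta/n\to0$, we find
\begin{align*}
\sum_i\big[2\tau_iq_i-\tau_i^2(1-(1+\beta)q_i)\big]&\le\sum_i\frac{q_i^2}{1-(1+\beta)q_i}\\
&=\frac1{d-\beta}+\Big(\frac{n^3}{d^3}+o(1)\Big)\sum_i\Big(q_i-\frac1n\Big)^2 .
\end{align*}
Moreover $\bar f^2\sum_i(q_i-\frac1n)^2\le\frac2{n(n+2)}\|\Pi_2f\|_2^2$, and
\[
\sum_iT_i-(r-1)\Theta=\iint ffG\,(t-g_1)+(1-\theta)\Big(\frac{\beta\bar f^2}{d-\beta}-|b|^2\Big).
\]
Summing \eqref{second} over $i$ therefore gives
\begin{equation}\label{FL}
\iint ffG\,(t-g_1)\le(1+o(1))\frac{\beta n^2}{d^3(n+2)}\|\Pi_2f\|_2^2+o(E).
\end{equation}
By \eqref{FH} with $\alpha=\beta$ and $\alpha=\beta-1$, the kernel $G\,(t-g_1)$ has the eigenvalues $\kappa_0=0$ and
\[
\kappa_\ell=(1-g_1)g_\ell\Big(1-\frac{(\beta-1)(d-\beta)}{(\ell+\beta-1)(\ell+d-\beta)}\Big)\ge\frac{g_\ell}3,\qquad\ell\ge1 .
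\]
In particular $\kappa_2=(1+o(1))\frac{2\beta}{d(d+2)}$. The coefficient of $\|\Pi_2f\|_2^2$ in \eqref{FL}, divided by $\kappa_2$, is
\[
\frac{(d+1)^2(d+2)}{2d^2(d+3)}+o(1)\le\frac9{10}+o(1),
\]
because $d\ge2$. Hence $E\le o(E)$, which contradicts $E>0$.
\end{proof}

\begin{lemma}\label{lem trans}
Let $D=\frac12\iint ffk\,|x'-y'|^2$. If $\eps\to0$, then
\begin{equation}\label{trans}
(1-C/p)\,\theta\eps\le D+C\beta h(|b|+\eps).
\end{equation}
\end{lemma}

\begin{proof}
Taking $\phi=|x'|^2$ in \eqref{first} gives $\sum_{i\ge2}T_i\ge(\Theta-|a|)\eps-D-\err$. For $i\ge2$ we have $\tau_i\le Cm_i$, so \eqref{second} gives
\[
\sum_{i\ge2}T_i\le(r-1)\Theta\eps+C|a|\eps+C\beta\eps h^2+n\err .
\]
Finally $|a|\eps\le C\beta h|b|$ by \eqref{a}, and $n\err\le2\eps/p$.
\end{proof}

\subsection{The case $\beta_*=0$}
Here $1\le c_\beta\le1+C\beta$ uniformly in $d\ge2$. Thus $k>0$, $f\ge0$ and $h=\bar f$. The next two lemmas, together with Lemma \ref{lem const}, give a contradiction. For $d\ge3$ the first follows the strategy of \cite{GuLiWeYe}, which combines a bound on second moments with stability.

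\begin{lemma}\label{lem A0}
If $\beta_*=0$ and $m_1\to m<1$, then $\bar f\to1$ and $\max_i|m_i-\frac1n|\to0$ along a subsequence.
\end{lemma}

\begin{proof}
Now $\tau_i\le Cm_i$ and $|a|\le C\beta|b|$, so \eqref{second} gives $\sum_iT_i\le C\beta$. Since $G\,(1-t)\le2^\beta(1-t)^{1-\beta}\le1-t+2\beta$, we have
\[
\Theta-\sum_iT_i=\iint ffk\,(1-t)\le\theta\bar f^2+2\beta .
\]
Hence $1-\bar f\le C\beta$. By \eqref{young}, $\|\rho-f\|_1\le C\beta$ and $|a|\le C\beta^2$. From $G\ge1-C\beta$ and \eqref{HLS} we also get $\iint ff\,|G-1|\le C\beta$. So \eqref{poho} becomes
\[
\iint ff\,\frac{(x_1-y_1)^2}{|x-y|^2}=\frac{1+(d-1)m}{2d}+o(1).
\]
Because $\rho$ is balanced, $\iint ff\,(x_1-y_1)^2\to2m$ and $\iint ff\,(x_1-y_1)^2|x-y|^2\to4m(1+m)$. Cauchy--Schwarz yields
\begin{equation}\label{CS}
\frac m{1+m}\le\frac{1+(d-1)m}{2d}+o(1).
\end{equation}
If $d\to\infty$, this forces $m=0$ and we are done. Otherwise we may assume that $d$ is fixed, and then \eqref{CS} says $m\le\frac1{d-1}$. In this case
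\begin{equation}\label{ent}
\int f\log f\le\frac{1-\bar f}{r-1}\le C,
\end{equation}
so $f$ converges weakly in $L^1$ to a balanced probability density $f_*$.

\emph{The case $d\ge3$.} Equality in the Cauchy--Schwarz inequality above would make $|x-y|$ constant almost everywhere for $f_*\otimes f_*$, which is impossible. Hence $m<\frac1{d-1}\le\frac12$. Keeping only the harmonics of degree one gives $T_1\ge g_1n\sigma_1^2$. Dividing \eqref{second} by $\beta$ and passing to the limit, we obtain
\[
\frac{nm^2}d\le\frac m{2d}+\frac{m^2}{2(1-m)},\qquad\text{that is,}\qquad(nm-1)(2m-1)\ge0 .
\]
Thus $m\le\frac1n$. Since $m_1$ is the largest eigenvalue, $\Sigma\to I/n$.

\emph{The case $d=2$.} We show that $f_*=1$. Note that $g_\ell/\beta\to\frac1{\ell(\ell+1)}$, and let $\|\cdot\|_{-1}^2$ be the quadratic form with these eigenvalues for $\ell\ge1$. We claim that $E(f)/\beta\to\|f_*\|_{-1}^2<\infty$. Let $f^K=f1_{\{f>K\}}$. Then $\int f^K\le C/\log K$ by \eqref{ent}, and
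\[
\|f^K\|_r\le\int_{\{f>K\}}\rho+\frac1p\le\int f^K+C\beta .
\]
By \eqref{HLS}, $E(f^K)\le C\beta(\beta+1/\log K)$. The harmonics of degree above $\ell$ contribute at most $Kg_\ell$ to $E(f-f^K)$. So the tails of the series for $E(f)/\beta$ are asymptotically negligible, and the claim follows.

Put $\mathcal F(\nu)=\|\nu\|_{-1}^2-\frac12\int\nu\log\nu$. The claim, \eqref{ent} and lower semicontinuity of the entropy give $\limsup(\Theta-\theta)/\beta\le\mathcal F(f_*)$. For a balanced probability density $\nu\in L^2$ we have $(J(\nu^{1/r})-\theta)/\beta\to\mathcal F(\nu)$. As $\Theta\ge\Theta_*-o(\beta)$, it follows that $\mathcal F(\nu)\le\mathcal F(f_*)$.

Let $v=4(-\Delta)^{-1}(f_*-1)\in H^1$, let $\alpha\in\R^3$ minimize $\int e^{v+\alpha\cdot x}$, and let $w=v+\alpha\cdot x+\mathrm{const}$ with $\int e^w=1$. Then $\nu=e^w$ is balanced, and $\nu\in L^2$ by the Moser--Trudinger inequality. By convexity, $\|\nu\|_{-1}^2\ge\|f_*\|_{-1}^2+\frac12\int w(\nu-f_*)$. This means
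\[
\mathcal F(\nu)\ge\mathcal F(f_*)+\frac12\int f_*\log\frac{f_*}\nu .
\]
Hence $f_*=\nu$, and $w$ is a smooth solution of $-\Delta w=4(e^w-1)+2\alpha\cdot x$. Multiply by $\nabla x_j\cdot\nabla w$ and integrate. The terms with $\Delta w$ and $e^w$ vanish. With $\Sigma_*=\int xx^Tf_*$, the others give
\[
0=-\tfrac83\alpha+\tfrac43(3\Sigma_*-I)\alpha=4(\Sigma_*-I)\alpha,
\]
so $\alpha=0$. By Gui and Moradifam \cite{GuMo}, for $\frac12\le\gamma<1$ the equation $\frac\gamma2\Delta w+e^w-1=0$ on $\sph^2$ has only the solution $w=0$. Taking $\gamma=\frac12$ we get $f_*=1$.
\end{proof}

\begin{lemma}\label{lem B0}
If $\beta_*=0$, it is impossible that $\eps\to0$.
\end{lemma}

\begin{proof}
Assume $\eps\to0$. Since $k|x-y|^2$ is bounded, \eqref{trans} gives $\eps\le Ch^2$. By H\"older's inequality,
\begin{equation}\label{holder}
\int|x'|^2f\le\eps^{1/r}=o(h),
\end{equation}
so $f/h$ concentrates at $\pm e_1$.

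For $|z|\le\frac12$ let $f_\pm$ be the restrictions of $f$ to $\{\pm(x_1-z)>0\}$. Averaging over $z$, we find a value of $z$ for which
\begin{align*}
\langle f_+,(c_\beta G-1)f_-\rangle&\le\iint ff\,(c_\beta G-1)|x-y|\\
&\le C\beta\iint ff\,|x-y|^{1/2}\log\frac2{|x-y|}=o(\beta h^2).
\end{align*}
The last step holds because the integrand vanishes at $|x-y|=0$ and at $|x-y|=2$. Put $\delta=\|f_+\|_r^r-\|f_-\|_r^r$ and $\delta'=\bar f_+-\bar f_-$. Since $\rho$ is balanced and $|\operatorname{sgn}(x_1-z)-x_1|\le2(1-x_1^2)$, we have $|\delta|\le2\eps$. Applying \eqref{HLS} to $f_\pm$ gives
\[
\theta\le\Theta\le\theta(1+\delta^2)+\frac{h^2-\delta'^2}{2c_\beta}-(1-\theta)h^2+o(\beta h^2).
\]
By Jensen's inequality, $\log c_\beta\ge\beta\Lambda_d$ with $\Lambda_d=-\int\log\frac{1-x_1}2$. Here $\Lambda_d\ge\log2$ and $\Lambda_2=1$. For $d\ge2$ it follows that
\[
1-\theta-\frac1{2c_\beta}\ge\frac\beta2\Big(\Lambda_d-\frac2d\log2\Big)-C\beta^2\ge\frac\beta{10}.
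\]
(For $d=1$ the term in parentheses vanishes.) We conclude that
\begin{equation}\label{imbalance}
\delta^2\ge c\beta h^2+(1-C\beta)\delta'^2 .
\end{equation}
In particular $\eps\ge c\sqrt\beta\,h$. Together with $\eps\le Ch^2$ this gives $\eps\ge c\beta$, so that $\beta\log\frac1\eps\to0$.

We now use \eqref{trans} more precisely. With $Y=|x'-y'|^2$ we have $GY\le4^\beta Y^{1-\beta}\le\eps^{-\beta}(Y+4\beta\eps)$. By \eqref{holder},
\[
D\le(\eps^{-\beta}-1+\theta)h\eps^{1/r}+2\beta\eps^{1-\beta}\le\theta\eps\big(h+C\beta\log\tfrac1\eps\big).
\]
Also $\beta h|b|\le C\sqrt\beta\,\eps(1-h)$ by \eqref{young}. So \eqref{trans} yields $1-h\le C\beta\log\frac1\eps$. By \eqref{young} again, $|\delta-\delta'|\le C\beta\log\frac1\eps$. Therefore
\[
\delta^2-(1-C\beta)\delta'^2\le2|\delta|\,|\delta-\delta'|+C\beta\delta^2\le C\beta\eps\log\tfrac1\eps=o(\beta).
\]
Since $h\to1$, this contradicts \eqref{imbalance}.
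\end{proof}

\subsection{The case $\beta_*>0$}
Here $d\to\infty$ and $G=(1+o(1))(1-t)^{-\beta}$. The limiting problem is governed by an elementary inequality. For $\varrho\in[0,1]$ put
\[
w=(1-\varrho^2)^{\beta_*/2},\qquad\lambda=\frac{1-w^2}{2\varrho^2}>0,
\]
with $\lambda=\beta_*/2$ at $\varrho=0$. Define $w',\lambda'$ from $\varrho'$ in the same way.

\begin{lemma}\label{lem point}
If $0<\beta_*\le2$, $|t|\le\varrho\varrho'$ and $t<1$, then
\[
H:=ww'\,\big|2(1-t)^{-\beta_*}-1\big|\le1+t(\lambda+\lambda')=:\Phi .
\]
Equality requires $\varrho=\varrho'$ and $t\in\{\varrho^2,-1\}$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{neg}
ww'\le1-\varrho\varrho'(\lambda+\lambda'),\qquad\text{strictly if }\varrho\ne\varrho'.
\end{equation}
This is clear if $\varrho=\varrho'$ or $\varrho\varrho'=0$. Let $0<\varrho<\varrho'$ and $Q=\varrho(w-w')/(\varrho'-\varrho)$. Rearranging, the strict inequality becomes
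\[
1-w^2<Q(w+w')+Q^2\varrho'/\varrho .
\]
Since $\beta_*\le2$, $w$ is a concave function of $\varrho^2$, which gives $Q\ge2(1-w)$. So the right side is at least $2(1-w)(2-w)>1-w^2$, and \eqref{neg} follows.

For $t\le0$ we have $H\le ww'$, so \eqref{neg} proves the lemma, including the equality cases. Let $t>0$. If $ww'=0$ there is nothing to prove. Otherwise $H$ is convex in $t\in[0,\varrho\varrho']$ and $H<\Phi$ at $t=0$, so it suffices to treat $t=\varrho\varrho'$. Put $P=\sqrt{(1-w^2)(1-w'^2)}$. Cauchy--Schwarz for the power series of $(1-t)^{-\beta_*}-1$ gives $ww'(1-t)^{-\beta_*}\le ww'+P$. Hence
\[
H\le(ww'+P)+P\le1+P=1+2t\sqrt{\lambda\lambda'}\le\Phi,
\]
and the second inequality is strict unless $w=w'$.
\end{proof}

\begin{lemma}\label{lem A1}
If $\beta_*>0$, then along a subsequence either $\eps\to0$, or $m_1\to0$ and $\bar f\to1$.
\end{lemma}

\begin{proof}
Let $x,y$ be independent random points with law $\rho$. Put $\omega=f/\rho$, so that $|\omega|=\rho^{-1/p}$, and
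\[
W=2\omega(x)\omega(y)k(x,y),\qquad Z=|\omega(x)\omega(y)|G(x,y).
\]
Then $\mathbb EW=2\Theta\ge1$. For every fixed $j\ge1$ we have $\mathbb E|\omega|^j\le1$. Also, \eqref{HLS} with $j\beta$ in place of $\beta$ gives $\mathbb EZ^j\le c_{j\beta}/c_\beta^j\to1$. Thus $W$ is bounded in $L^2$, and $Z\le1+o(1)$ in probability.

Let $\xi,\xi'$ be the projections of $x,y$ onto the $K\le\sqrt d$ coordinates with $m_i>d^{-1/2}$. Then $\mathbb E(x\cdot y-\xi\cdot\xi')^2\le d^{-1/2}$. We evaluate the functions of Lemma \ref{lem point} at $\varrho=|\xi|$, $\varrho'=|\xi'|$ and $t=\xi\cdot\xi'$.

We claim that $|\omega(x)|\le w+o(1)$ in probability. Let $\tilde w=(1-|\xi|^2)^{\beta/2}=w+o(1)$ and $p_1=(d-K)/\beta$. With respect to the uniform measure, a beta integral gives
\[
\int\tilde w^{-p_1}=\frac{\Gamma(\frac12)\Gamma(\frac n2)}{\Gamma(\frac{K+1}2)\Gamma(\frac{n-K}2)}=e^{o(d)} .
\]
Fix $\eta>0$. Where $|\omega|>\tilde w+\eta$, we have $\rho\le(\tilde w+\eta)^{-p}\le\eta^{-K/\beta}(1+\eta)^{-p_1}\tilde w^{-p_1}$. This event therefore has exponentially small probability, which proves the claim.

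Put $\Psi=\frac12(1-t)(\Phi-H)$, and $\Psi=0$ at $t=1$. This is a continuous function on the compact set of triples $(\varrho,\varrho',t)$, and $0\le\Psi\le\Phi-H$ for $t<1$. Where $t\le1-\eta$, the facts above give $W\le H+o(1)$ in probability. Where $t$ is close to $1$, we use instead $W\le2Z\le2+o(1)$ and the fact that $\Phi-\Psi\to2$ as $t\to1$. Hence $W\le\Phi-\Psi+o(1)$ in probability.

Since $\rho$ is balanced, $\mathbb E\Phi=1$. Taking expectations gives $\mathbb E\Psi\to0$. By Lemma \ref{lem point}, $\Psi$ vanishes only if $\xi=\xi'$ or if $\xi=-\xi'$ is a unit vector. In particular $|\xi|-|\xi'|\to0$ in probability. By independence, $|\xi|$ tends in probability to a constant along a subsequence.

If this constant is $1$, then $m_1\ge\sum_im_i^2=\mathbb E(x\cdot y)^2\to1$. If it is less than $1$, then $2\mathbb E|\xi|^2=\mathbb E|\xi-\xi'|^2\to0$. In that case $m_1\to0$ and $2k(x,y)\to1$ in probability, so $\bar f^2=\mathbb EW+o(1)\ge1-o(1)$.
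\end{proof}

\begin{lemma}\label{lem B1}
If $\beta_*>0$, it is impossible that $\eps\to0$.
\end{lemma}

\begin{proof}
Assume $\eps\to0$ and fix $\eta\in(0,\frac18)$. Constants may depend on $\eta$. Let $f_\pm$ be the restrictions of $f$ to the caps $\{\pm x_1>1-\eta\}$, and let $f_0=f-f_+-f_-$. For $j\in\{+,-,0\}$ put $\rho_j=\|f_j\|_r^r$ and $h_j=\|f_j\|_1$. Set
\[
\delta=\rho_+-\rho_-,\qquad N=h_+^2+h_-^2,\qquad N'=\bar f_+^2+\bar f_-^2\le N .
\]
We may assume $\delta\ge0$. Since $\rho$ is balanced,
\begin{equation}\label{delta}
\rho_0\le C\eps,\qquad\delta\le\frac\eps{2-\eta}+\rho_0 .
\end{equation}
Each cap has measure at most $(2\eta)^{d/2}$, so H\"older's inequality gives $h\le2(2\eta)^{\beta/2}+o(1)$. As $\eta$ is arbitrary, $h\to0$. Applying \eqref{HLS} on each cap, we get $\langle|f|,G|f|\rangle\le\frac12+o(1)$.

We have $D\le\iint_{\{t>0\}}|f||f|G\,(1-t)+Ch^2$. Cauchy--Schwarz and \eqref{trans} therefore give
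\begin{equation}\label{epsM}
\eps^2\le2\iint_{\{t>0\}}|f||f|\,(1-t)^{2-\beta}+o(h^2).
\end{equation}
In particular $\eps\le Ch$.

Next we bound the interaction with $f_0$. The part of $f_++f_-$ in $\{|x_1|\le1-\frac\eta2\}$ has norm at most $(C\eps)^{1/r}$ in $L^r$. The kernel is bounded between the remaining part and $f_0$, and $h_0\le\rho_0^{1/r}$. By \eqref{HLS} and Young's inequality,
\begin{equation}\label{middle}
\langle|f_++f_-|,G|f_0|\rangle\le C(h\rho_0)^{1/r}\le\tfrac1{10}\rho_0+(Ch)^{p-1}=\tfrac1{10}\rho_0+o(h^2).
\end{equation}
Since $G\ge1$ for two points in the same cap, we have $\langle f_\pm,Gf_\pm\rangle\le\rho_\pm^{2/r}-(h_\pm^2-\bar f_\pm^2)$. Moreover $\langle f_0,Gf_0\rangle=o(\rho_0)$, and by concavity
\[
\rho_+^{2/r}+\rho_-^{2/r}\le\theta\big((1-\rho_0)^2+\delta^2\big)^{1/r}\le\theta+\frac\theta r(\delta^2-2\rho_0+\rho_0^2).
\]
Inserting these bounds in $J(f)\ge\theta$ yields
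\begin{equation}\label{split}
\tfrac12\rho_0+N-N'+\tfrac12\bar f^2\le\tfrac12\delta^2+2\langle f_+,Gf_-\rangle+o(h^2).
\end{equation}

It follows that $\rho_0\le Ch^2$, and so $h_0=o(h)$. This holds for every $\eta$, so $|f|/h$ concentrates at $\pm e_1$. Consequently $2N\ge h^2-o(h^2)$ and
\[
2\langle f_+,Gf_-\rangle=2^{-\beta}(\bar f^2-N')+o(h^2).
\]
Two points in the same cap satisfy $1-t\le4\eta$. Thus \eqref{delta}, \eqref{epsM} and \eqref{split} imply
\begin{equation}\label{final}
2^{-\beta}N+\big(\tfrac12-2^{-\beta}\big)\bar f^2\le\tfrac12\delta^2+o(h^2)\le\frac{(4\eta)^{2-\beta}}{(2-\eta)^2}N+o(h^2).
\end{equation}
The left side is at least $\min\{2^{-\beta},1-2^{-\beta}\}N-o(h^2)$. If $\beta_*<2$, this is a contradiction for small $\eta$.

Let $\beta_*=2$. As \eqref{final} holds for every $\eta$, it gives $\bar f=o(h)$. It also gives $\delta\ge ch$, and hence $\eps\ge ch$. By \eqref{a}, $|a|\le C\bar fh/\eps=o(h)$. We apply \eqref{first} to the indicator function of the lighter cap and use \eqref{middle}. Since $\rho_-\le\frac12(1-\delta)$, we obtain
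\[
\theta\rho_-\le\rho_-^{2/r}+o(h)\le\theta\rho_-(1-\delta)^{2/r-1}+o(h).
\]
Because $\rho_-\to\frac12$, this forces $\delta=o(h)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm dual}]
By Lemmas \ref{lem B0} and \ref{lem B1}, $\eps$ stays away from zero. By Lemmas \ref{lem A0} and \ref{lem A1}, a subsequence then satisfies $\bar f\to1$ and $\max_i|m_i-\frac1n|\to0$. This contradicts Lemma \ref{lem const}.
\end{proof}

\section{Sums of two bubbles and even functions}\label{sec test}

For $z\in\R$ let $v_z(x)=(\cosh z-x_1\sinh z)^{-\beta}$. These are Sobolev optimizers with $\|v_z\|_p=\langle v_z,Av_z\rangle=1$. As $z\to\pm\infty$, they tend weakly to zero and $v_z^p$ concentrates at $\pm e_1$.

\subsection{Two equal bubbles}\label{sec equal}
The functions $v_z+v_{-z}$ form the family studied in \cite{Ko1}. They are even, so their $p$-th powers are balanced, and
\[
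\lim_{z\to\infty}\widetilde{\mathcal E}(v_z+v_{-z})=\frac{2-2^{2/p}}2=1-\theta .
\]
Together with Theorem \ref{thm dual}, this proves Theorem \ref{thm main}(i).

The constants are the only line of optimizers fixed by $x\mapsto-x$. So every rule for selecting a line of optimizers that commutes with all conformal maps selects the constants for these functions. No such rule can give a stability constant larger than $1-\theta$.

\subsection{Two unequal bubbles}

\begin{proof}[Proof of Theorem \ref{thm main}(ii)]
Fix $d$ and $\beta>2$. For $z\ge1$ let $\gamma=\int x_1v_z^p\in(0,1)$. As $z'\to\infty$, the center of mass of $(v_z+\alpha v_{-z'})^p$ tends to $(\gamma-\alpha^p)e_1$, uniformly for $\alpha\in[0,1]$. So we can choose $\alpha=\alpha(z')\to\gamma^{1/p}$ such that $u=v_z+\alpha v_{-z'}$ has $u^p$ balanced. If \eqref{primal} held for these functions, letting $z'\to\infty$ would give
\[
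2^{2/p}\Big[\Big(\frac{1+\gamma}2\Big)^{2/p}-\frac{1+\gamma^{2/p}}2\Big]\le(1-\theta)\bar v_z^2 .
\]
By strict concavity the left side is at least $c(1-\gamma)^2$. Since $v_z^p\ge ce^{dz}$ on $\{1-x_1\le e^{-2z}\}$, we have $1-\gamma\ge ce^{-2z}$. On the other hand, $\bar v_z\le(\sinh z)^{-\beta}\int(1-x_1)^{-\beta}\le Ce^{-\beta z}$. Thus $e^{-4z}\le Ce^{-2\beta z}$, which is false for large $z$.
\end{proof}

\subsection{The case $d=3$, $s=1$}
We end with evidence for Conjecture \ref{conj} in a classical case. As in the proof of Dolbeault's conjecture by Wei, Yan and Ye \cite{WeYaYe1}, we compare the isoperimetric profiles of projective space and the sphere. The additional point is that the difference of the profiles controls the variance.

\begin{proposition}\label{prop even}
Let $d=3$ and $s=1$. The infimum of $\widetilde{\mathcal E}(u)$ over nonconstant $u\in H^1(\sph^3)$ with $u(-x)=u(x)$ is $1-2^{-2/3}$.
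\end{proposition}

\begin{proof}
Here $\theta=2^{-2/3}$ and $A=1-\frac43\Delta$. Let $I_0(v)$ be the normalized perimeter of a cap of measure $v$, and let $I(v)$ be the least perimeter of an even set of measure $v$. By Ritor\'e and Ros \cite{RiRo}, isoperimetric regions in $\R P^3$ are balls, complements of balls, or tubes around lines. Hence $I(v)=I(1-v)$ and
\[
I(v)=\min\big\{2I_0(v/2),\,2\sqrt{v(1-v)}\big\}\qquad\text{for }v\le\tfrac12 .
\]
With $y=v(1-v)$ we claim that
\begin{equation}\label{profile}
\theta I(v)^2\ge I_0(v)^2+3(1-\theta)y^2 .
\end{equation}

A cap of radius $\vartheta\le\frac\pi2$ has $I_0=\frac2\pi\sin^2\vartheta$ and $v=\frac2\pi V$, where $V=\int_0^\vartheta\sin^2$. The derivative of $v^{-4/3}I_0^2+3v^{2/3}$ is a negative multiple of
\[
\tfrac23\sin^4\vartheta-2V\sin\vartheta\cos\vartheta-V^2 .
\]
This expression vanishes at $0$ and has derivative $\frac23\cos\vartheta\,(\sin^3\vartheta-3V\cos\vartheta)\ge0$. So $v^{-4/3}I_0^2+3v^{2/3}$ is nonincreasing. Comparing its values at $v/2$ and $v$ proves \eqref{profile} for the first term in the minimum.

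For the second term, note that $4\theta>2.51$ and $3(1-\theta)<1.12$. If $y\le\frac15$, we use $I_0=3\int_{\mathrm{cap}}x_1\le\frac32\sqrt y$. If $y>\frac15$, we use $I_0^2\le4/\pi^2\le2.03\,y$. In both cases the right side of \eqref{profile} is at most $2.48\,y$. This proves the claim.

Let $u$ be smooth and even, and let $u^*$ be its decreasing rearrangement on $(0,1)$. Then
\begin{align*}
\|u-\bar u\|_2^2&=\int_0^1\!\!\int_0^1\big(\min\{v,v'\}-vv'\big)\,(u^*)'(v)\,(u^*)'(v')\,dv\,dv'\\
&\le4\int_0^1y^2\,|(u^*)'|^2\,dv .
\end{align*}
Indeed, the substitution $v=(1+e^{-z})^{-1}$ turns this inequality into the $L^2$ bound for convolution with $e^{-|z|/2}$. The coarea formula gives $\int|\nabla u|^2\ge\int_0^1I^2|(u^*)'|^2$. By \eqref{profile}, and by \eqref{HLS} for the symmetric rearrangement of $u$,
\begin{align*}
\tfrac43\theta\int|\nabla u|^2&\ge\tfrac43\int_0^1I_0^2\,|(u^*)'|^2+(1-\theta)\|u-\bar u\|_2^2\\
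&\ge\|u\|_6^2-\|u\|_2^2+(1-\theta)\|u-\bar u\|_2^2 .
\end{align*}
This is \eqref{primal}, and it extends to all even $u\in H^1$ by density. Subsection \ref{sec equal} shows that the constant is sharp.
\end{proof}

\end{document}
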